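\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Will's curves of non Einstein nilradicals]{Will's curves of non Einstein nilradicals by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
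A nilpotent Lie algebra is an {\it Einstein nilradical} when it occurs as the nilradical of the Lie algebra of an Einstein solvmanifold. Using geometric invariant theory, C.~Will found two curves of pairwise non-isomorphic $2$-step nilpotent Lie algebras of dimension $9$ that lack this property. We prove her result, for both curves at once, from the formula for the Ricci operator and linear algebra. A nilsoliton metric would force a certain abelian ideal to have a complementary subalgebra, and one bracket shows that there is none. The parameter of the curves is recovered from the eigenvalues of one operator.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An Einstein metric is a Riemannian metric of constant Ricci curvature. In the noncompact homogeneous setting the basic examples are {\it solvmanifolds}, that is, left invariant metrics on simply connected solvable Lie groups. The work of Heber \cite{Hbr} and Lauret \cite{soliton,standard} reduces the study of Einstein solvmanifolds to that of the nilradicals of their Lie algebras, the so-called {\it Einstein nilradicals}. By \cite[Theorem 3.7]{soliton} and \cite{standard}, a nilpotent Lie algebra $\ngo$ is one of these exactly when it carries a {\it nilsoliton}, meaning an inner product whose Ricci operator satisfies
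\begin{equation}\label{sol}
\Ric=cI+D \qquad\text{with } c\in\RR,\ D\in\Der(\ngo).
\end{equation}
As in \cite{Wll}, this is the form of the definition we work with.

Every Einstein nilradical is $\NN$-graded \cite{Hbr}, but the converse fails \cite{lw}. The first continuous families of graded counterexamples are due to Will \cite{Wll}; further ones appear in \cite{Jbl,Pyn,LO}. For $t\in\RR$ and $\eps\in\{0,1\}$, let $\ngo_{t,\eps}$ be the $2$-step nilpotent Lie algebra with basis $e_1,\dots,e_9$ and brackets
\begin{equation}\label{fam}
\begin{array}{lll}
{[e_5,e_4]}=e_7, & [e_1,e_6]=e_8, & [e_3,e_2]=e_9,\\
{[e_3,e_6]}=t\,e_7, & [e_5,e_2]=t\,e_8, & [e_1,e_4]=t\,e_9,\\
{[e_1,e_2]}=e_7, & [e_3,e_4]=\eps\,e_8, &
\end{array}
\end{equation}
all those not listed being zero or given by skew-symmetry. Will's curves are $\tilde{\ngo}_t=\ngo_{t,0}$ and $\overline{\ngo}_t=\ngo_{t,1}$, for $t>1$. She proved that these algebras are pairwise non-isomorphic and that none is an Einstein nilradical \cite[Theorem 4.3 and Section 5]{Wll}.

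Her proof degenerates both curves to an auxiliary curve of Einstein nilradicals. It then uses the stratification of the space of brackets \cite{standard,lw}, the uniqueness of nilsolitons, and the Richardson--Slodowy theory of closed orbits \cite{RS}. The quickest alternative we know is to quote Nikolayevsky's nice basis criterion \cite[Theorem 3]{Nkl} for non-existence, and the Galitski--Timashev classification \cite{GT} for non-isomorphism. The former also rests on \cite{RS}, and the latter on Vinberg's theory of graded Lie algebras.

The proof given here needs none of these results. In Section \ref{non} we show that a nilsoliton on $\ngo_{t,\eps}$ would make the orthogonal complement of the abelian ideal $\Span\{e_5,e_6,e_7,e_8\}$ a subalgebra, which the bracket $[e_1,e_2]=e_7$ forbids. In Section \ref{iso} we obtain $t^{\pm3}$ as the ratio of two eigenvalues of an operator attached to the algebra.

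Several ingredients come from earlier work. The trace argument that determines $D$ is the one behind Nikolayevsky's pre-Einstein derivation \cite{Nkl}. Lemma \ref{trace} is a case of the fact that, in a nice basis, the diagonal part of a derivation is a derivation (see \cite[Section 3]{DL}). Lemma \ref{ric} is a standard kind of moment map computation, and our ideal plays the role of Will's degenerations. The Pfaffian form is Scheuneman's invariant \cite{Sch}, and \cite{Wll} already uses it to tell one curve from the other. Dividing two slices of a tensor by a third, as we do in Section \ref{iso}, is a classical device (see \cite{Str}).

\section{Preliminaries}\label{pre}

Let $\ngo$ be a nilpotent Lie algebra with an inner product and an orthonormal basis $\{X_i\}$. Its Ricci operator is given by (see \cite[7.38]{Bss})
$$
\la\Ric X,Y\ra=-\tfrac12\sum_{j}\la[X,X_j],[Y,X_j]\ra+\tfrac14\sum_{i,j}\la[X_i,X_j],X\ra\la[X_i,X_j],Y\ra .
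$$
For $E\in\End(\ngo)$, put $X=EX_k$, $Y=X_k$ and sum over $k$. This gives
\begin{equation}\label{trE}
\tr(\Ric E)=\tfrac14\sum_{i,j}\big\la E[X_i,X_j]-[EX_i,X_j]-[X_i,EX_j],\,[X_i,X_j]\big\ra .
\end{equation}

\begin{lemma}\label{ric}
\
\begin{itemize}
\item[(i)] $\tr(\Ric E)=0$ for every $E\in\Der(\ngo)$.
\item[(ii)] Let $P$ be the orthogonal projection onto an abelian ideal $\ag$. If $\tr(\Ric P)=0$, then $\ag^\perp$ is a subalgebra.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear from \eqref{trE}. For (ii), choose each $X_i$ in $\ag$ or in $\ag^\perp$, and take $E=P$. A term of \eqref{trE} with both $X_i,X_j$ in $\ag$ vanishes because $\ag$ is abelian. A term with exactly one of them in $\ag$ vanishes because then $P[X_i,X_j]=[X_i,X_j]$. Hence
$$
\tr(\Ric P)=\tfrac14\sum_{X_i,X_j\in\ag^\perp}\|P[X_i,X_j]\|^2 . \qedhere
$$
\end{proof}

We next fix notation for a $2$-step nilpotent Lie algebra $\ngo$; no inner product is involved here. Put $\zg=[\ngo,\ngo]$ and $\vg=\ngo/\zg$. Each $w\in\zg^*$ defines a skew-symmetric map
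$$
J(w):\vg\longrightarrow\vg^*,\qquad J(w)X=w([X,\cdot\,]).
$$
When $\dim\vg$ is even, the Pfaffian of $J(w)$ in a basis of $\vg$ is a polynomial $f$ on $\zg^*$, the {\it Pfaffian form}. A change of basis of $\vg$ only multiplies $f$ by a nonzero constant.

\section{Two curves of non Einstein nilradicals}\label{non}

In this section $\ngo=\ngo_{t,\eps}$, with $t\in\RR$ arbitrary. The derived algebra $\zg=\Span\{e_7,e_8,e_9\}$ is central, and every derivation preserves it.

\begin{lemma}\label{trace}
Every $E\in\Der(\ngo)$ satisfies $\tr E=2\tr(E|_\zg)$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_9$ be the diagonal entries of $E$ in the basis $\{e_i\}$. In \eqref{fam}, the pairs whose bracket involves a given $e_k$ are disjoint. So the coefficient of $e_7$ in $E[e_5,e_4]=[Ee_5,e_4]+[e_5,Ee_4]$ gives $a_7=a_5+a_4$. Likewise $a_8=a_1+a_6$ and $a_9=a_3+a_2$. Adding, $a_7+a_8+a_9=a_1+\dots+a_6$.
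\end{proof}

\begin{proposition}\label{nonE}
No $\ngo_{t,\eps}$ is an Einstein nilradical.
\end{proposition}

\begin{proof}
Suppose that an inner product on $\ngo$ satisfies \eqref{sol}. Adding central vectors to $e_1,\dots,e_6$ does not affect \eqref{fam}, so we may take these six vectors in $\zg^\perp$.

Let $Q$ be the orthogonal projection onto $\zg$. Then $I+Q$ is a derivation, and so the symmetric operator
$$
E:=\Ric-\tfrac c3(I-2Q)=D+\tfrac{2c}{3}(I+Q)
$$
is a derivation too. By Lemmas \ref{ric}(i) and \ref{trace},
$$
\tr E^2=\tr(\Ric E)-\tfrac c3\big(\tr E-2\tr(E|_\zg)\big)=0 .
$$
Thus $E=0$, that is, $\Ric$ equals $\frac c3I$ on $\zg^\perp$ and $-\frac c3I$ on $\zg$.

By \eqref{fam}, $\ag=\Span\{e_5,e_6,e_7,e_8\}$ is an abelian ideal; let $P$ be the orthogonal projection onto it. As $\ag$ is the sum of a plane in $\zg^\perp$ and a plane in $\zg$, we have $\tr(\Ric P)=\frac{2c}{3}-\frac{2c}{3}=0$. By Lemma \ref{ric}(ii), $\ag^\perp$ is a subalgebra. However, $[e_1,\ag]$ and $[e_2,\ag]$ are contained in $\RR e_8$, so
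$$
[e_1-Pe_1,\;e_2-Pe_2]\in e_7+\RR e_8 .
$$
This bracket of two vectors of $\ag^\perp$ is a nonzero vector of $\ag$, a contradiction.
\end{proof}

\section{Isomorphisms between the algebras}\label{iso}

From now on $t,s\in\RR\smallsetminus\{0,-1\}$ and $\eps,\delta\in\{0,1\}$. Let $w_1,w_2,w_3\in\zg^*$ be the basis dual to $e_7,e_8,e_9$, and write $w=xw_1+yw_2+zw_3$. Basis vectors whose indices have the same parity commute. The Pfaffian form of $\ngo_{t,\eps}$ is therefore, up to sign, the determinant of the matrix $w([e_i,e_j])$ with $i=1,3,5$ and $j=2,4,6$:
\begin{equation}\label{pf}
f=\det\begin{bmatrix} x&tz&y\\ z&\eps y&tx\\ ty&x&0\end{bmatrix}=(1+t^3)xyz-t(x^3+\eps y^3).
\end{equation}

An isomorphism $\ngo_{s,\delta}\to\ngo_{t,\eps}$ amounts to a second basis $\{e_i'\}$ of $\ngo_{t,\eps}$ that satisfies \eqref{fam} with $(s,\delta)$ in place of $(t,\eps)$. We use primes for the objects defined by such a basis.

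\begin{lemma}\label{axes}
If such a basis exists, then $\delta=\eps$. Moreover, up to a nonzero factor on each vector, $(w_1',w_2',w_3')$ is one of
$$
(w_1,w_2,w_3),\qquad (w_1,w_3,w_2)\ \text{ with }\eps=0,\qquad (w_2,w_1,w_3)\ \text{ with }\eps=1.
$$
\end{lemma}

\begin{proof}
The two Pfaffian forms are proportional, so for some $\lambda\neq0$,
\begin{equation}\label{prop}
(1+s^3)x'y'z'-s\big((x')^3+\delta (y')^3\big)=\lambda\big((1+t^3)xyz-t(x^3+\eps y^3)\big).
\end{equation}
Since $xf_x-zf_z=-3tx^3$, the critical points of $f$ lie in the plane $x=0$. On that plane the gradient of $f$ is $\big((1+t^3)yz,\,-3\eps ty^2,\,0\big)$. The critical set is thus $\RR w_3$ if $\eps=1$, and $\RR w_2\cup\RR w_3$ if $\eps=0$. The same holds with primes, so $\delta=\eps$. When $\eps=0$ we may interchange $w_2$ and $w_3$ without changing \eqref{pf}. Hence we can assume that $w_3'\in\RR w_3$.

Then $x'$ and $y'$ depend only on $x$ and $y$, and $z'=\alpha x+\beta y+\gamma z$ with $\gamma\ne0$. The terms of \eqref{prop} containing $z$ show that $x'y'$ is a multiple of $xy$. So $x',y'$ are multiples of $x,y$ in some order, and the coefficients of $x^2y$ and $xy^2$ now give $\alpha=\beta=0$. Finally, if $x'$ is a multiple of $y$, then $y^3$ occurs in \eqref{prop}, and so $\eps=1$.
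\end{proof}

\begin{proposition}\label{noniso}
If $\ngo_{s,\delta}$ is isomorphic to $\ngo_{t,\eps}$, then $\delta=\eps$ and $s=t^{\pm1}$.
\end{proposition}

\begin{proof}
For $u_1,u_2,u_3\in\zg^*$ with $J(u_1)$ invertible, consider the operator
$$
T(u_1,u_2,u_3)=J(u_1)^{-1}J(u_2)\,J(u_1)^{-1}J(u_3)\in\End(\vg).
$$
Rescaling the $u_i$ only rescales $T$. Put $A=J(w_1)^{-1}J(w_2)$ and $B=J(w_1)^{-1}J(w_3)$. If $\{e^i\}$ denotes the basis of $\vg^*$ dual to $e_1,\dots,e_6$, then \eqref{fam} gives
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & e_1&e_2&e_3&e_4&e_5&e_6\\ \hline
J(w_1)& e^2&-e^1&te^6&-e^5&e^4&-te^3\\
J(w_2)& e^6&-te^5&\eps e^4&-\eps e^3&te^2&-e^1\\
J(w_3)& te^4&-e^3&e^2&-te^1&0&0\\ \hline
A& t^{-1}e_3&te_4&\eps e_5&\eps t^{-1}e_6&te_1&e_2\\
B& te_5&t^{-1}e_6&e_1&te_2&0&0
\end{array}
$$
From the last two rows,
$$
A^3=\eps I,\qquad AB=\diag(t^2,t^{-1},t^{-1},t^2,0,0).
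$$
On the three triples of Lemma \ref{axes}, $T$ takes the values $AB$, $BA$ and $A^{-2}B=AB$, respectively. In each case its nonzero eigenvalues are $t^2$ and $t^{-1}$. The same table for the basis $\{e_i'\}$ shows that the nonzero eigenvalues of $T(w_1',w_2',w_3')$ are $s^2$ and $s^{-1}$. By Lemma \ref{axes}, then, $\delta=\eps$ and $\{s^2,s^{-1}\}=\{kt^2,kt^{-1}\}$ for some $k\neq0$. Taking ratios, $s^3=t^{\pm3}$, and so $s=t^{\pm1}$.
\end{proof}

We have arrived at Will's theorem.

\begin{theorem}\label{main}
The Lie algebras $\tilde{\ngo}_t=\ngo_{t,0}$ and $\overline{\ngo}_t=\ngo_{t,1}$, $t\in(1,\infty)$, are pairwise non-isomorphic, both within each curve and across the two curves. None of them is an Einstein nilradical.
\end{theorem}

\begin{proof}
If $s,t>1$ then $s\neq t^{-1}$, so the first claim follows from Proposition \ref{noniso}. The second is Proposition \ref{nonE}.
\end{proof}

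\begin{remark}
Proposition \ref{noniso} is sharp. The basis
$$
e_2,\ e_1,\ e_4,\ e_3,\ t^{-1}e_6,\ t^{-1}e_5,\ -e_7,\ -e_8,\ -te_9
$$
of $\ngo_{t,\eps}$ satisfies \eqref{fam} with $t^{-1}$ in place of $t$.
\end{remark}

\begin{remark}
Deleting the last row of \eqref{fam} gives the auxiliary curve of Einstein nilradicals in \cite[Section 3]{Wll}, which by Proposition \ref{nonE} shares no isomorphism class with the two curves above. For those algebras the proof of Proposition \ref{nonE} breaks down only at its last step, since $\Span\{e_1,e_2,e_3,e_4,e_9\}$ is then a subalgebra complementary to $\ag$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bss} A. Besse, {\it Einstein manifolds}, Ergeb. Math. Grenzgeb. 10, Springer, 1987.

\bibitem{DL} J. Der\'e, J. Lauret, On Ricci negative solvmanifolds and their nilradicals, {\it Math. Nachr.} {\bf 292} (2019), 1462--1481; arXiv:1709.10342.

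\bibitem{GT} L. Yu. Galitski, D. A. Timashev, On classification of metabelian Lie algebras, {\it J. Lie Theory} {\bf 9} (1999), 125--156.

\bibitem{Hbr} J. Heber, Noncompact homogeneous Einstein spaces, {\it Invent. Math.} {\bf 133} (1998), 279--352.

\bibitem{Jbl} M. Jablonski, Moduli of Einstein and non-Einstein nilradicals, {\it Geom. Dedicata} {\bf 152} (2011), 63--84; arXiv:0902.1698.

\bibitem{soliton} J. Lauret, Ricci soliton homogeneous nilmanifolds, {\it Math. Ann.} {\bf 319} (2001), 715--733.

\bibitem{standard} J. Lauret, Einstein solvmanifolds are standard, {\it Ann. of Math.} {\bf 172} (2010), 1859--1877.

\bibitem{LO} J. Lauret, D. Oscari, On non-singular $2$-step nilpotent Lie algebras, {\it Math. Res. Lett.} {\bf 21} (2014), 553--583; arXiv:1209.3060.

\bibitem{lw} J. Lauret, C. Will, Einstein solvmanifolds: existence and non-existence questions, {\it Math. Ann.} {\bf 350} (2011), 199--225.

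\bibitem{Nkl} Y. Nikolayevsky, Einstein solvmanifolds and the pre-Einstein derivation, {\it Trans. Amer. Math. Soc.} {\bf 363} (2011), 3935--3958; arXiv:0802.2137.

\bibitem{Pyn} T. L. Payne, The topology of the set of nonsoliton Lie algebras in the moduli space of nilpotent Lie algebras, arXiv:1112.3422.

\bibitem{RS} R. W. Richardson, P. J. Slodowy, Minimum vectors for real reductive algebraic groups, {\it J. London Math. Soc.} {\bf 42} (1990), 409--429.

\bibitem{Sch} J. Scheuneman, Two-step nilpotent Lie algebras, {\it J. Algebra} {\bf 7} (1967), 152--159.

\bibitem{Str} V. Strassen, Rank and optimal computation of generic tensors, {\it Linear Algebra Appl.} {\bf 52/53} (1983), 645--685.

\bibitem{Wll} C. Will, A curve of nilpotent Lie algebras which are not Einstein nilradicals, {\it Monatsh. Math.} {\bf 159} (2010), 425--437; arXiv:0802.2544.

\end{thebibliography}

\end{document}
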